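\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{rem}{Remark}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\G}{\mathrm{G}^{odd}}
\newcommand{\Graphs}{\mathsf{Graphs}^{odd}}
\newcommand{\ICG}{\mathsf{ICG}^{odd}}
\newcommand{\Trees}{\mathsf{Trees}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}
\title{Oriented graphs and the Lie algebra of the pure cactus group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Drinfeld's unitarization of the $R$-matrix gives a map from the Lie algebra of the pure cactus group to the Drinfeld--Kohno Lie algebra. Etingof, Henriques, Kamnitzer and Rains conjectured that this map is injective. We prove their conjecture. It follows that the rational pro-unipotent completion of the pure cactus group embeds into that of the pure braid group. The proof combines Willwacher's oriented graph model with a vanishing theorem for acyclic directed graphs whose vertices have an odd number of outgoing edges.
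\end{abstract}
\maketitle

\section{Introduction}
The pure braid group $PB_n$ acts on $n$-fold tensor products in a braided category. In a coboundary category its place is taken by the pure cactus group $PJ_n$, which is the fundamental group of the real moduli space $\overline{M}_{0,n+1}(\R)$, see \cite{HK}. Drinfeld \cite{Dr} turned the braiding $\beta$ of a quantum group into a coboundary structure by passing to $\beta(\beta^2)^{-1/2}$. The universal form of this construction is a homomorphism
\[
 \Xi\colon PJ_n\to \widehat{PB}_n
\]
to the rational pro-unipotent completion of the pure braid group. It is natural to ask how much information $\Xi$ loses.

Etingof, Henriques, Kamnitzer and Rains \cite{EHKR} computed the rational cohomology ring of $\overline{M}_{0,n+1}(\R)$ and studied this question infinitesimally. The quadratic dual of the cohomology ring is the enveloping algebra of a Lie algebra $L_n$ with generators $\mu_{ijk}$, and $\Xi$ induces a map from $L_n$ to the Drinfeld--Kohno Lie algebra $\ft_n$. Both Lie algebras are recalled in section \ref{sec:notation}. In \cite[section 3]{EHKR} this map is conjectured to be injective.

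The closest earlier work is that of Khoroshkin and Willwacher \cite{KW}, who settled several other conjectures of \cite{EHKR} using graph models. They showed that the cohomology ring is Koszul, that $\overline{M}_{0,n+1}(\R)$ is a rational $K(\pi,1)$, and that $L_n$ is the rational Lie algebra of the lower central series of $PJ_n$. To our knowledge the injectivity conjecture has remained open. Our main result is that it holds.

\begin{thm}\label{thm:main}
For every $n$ the map of Lie algebras over $\Q$
\[
 \xi\colon L_n\to \ft_n,\qquad \mu_{ijk}\mapsto [t_{ij},t_{jk}]
\]
is injective.
\end{thm}

Statements of this kind for braids are usually proved by forgetting one point at a time. The forgetful maps between real moduli spaces are not fibrations, and we take a different route. It starts from the idea of Willwacher \cite{Wor} that graphs without directed cycles, with the degrees of dimension $d+1$, model structures of dimension $d$. For $d=1$ this places the real line and the complex line in the same world of graphs. The Lie algebra $L_n$ is modelled by acyclic directed graphs in which every vertex has an odd number of outgoing edges. A tree with an odd number of legs has exactly one such orientation, so that at tree level $L_n$ and $\ft_n$ can be compared directly. What has to be shown is that no element of $L_n$ is supported on graphs with loops. This is the content of our second result.

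\begin{thm}\label{thm:vanishing}
Let $\G_{g,N}$ be the complex of connected acyclic directed graphs with first Betti number $g$ and $N$ outgoing legs, all of whose vertices are at least trivalent and have an odd number of outgoing edges. Grade it by the number of internal edges. If $g,N\geq 1$ then
\[
 H_e(\G_{g,N})=0\qquad\text{for } e<2g-2+N.
\]
\end{thm}

The precise definition is in section \ref{sec:hairy}. For undirected graphs this vanishing range is known, see \cite{Wgrt} and \cite{CGP}. The point of Theorem \ref{thm:vanishing} is that it survives the parity condition together with the global condition of acyclicity. We deal with acyclicity by means of the cone of non-negative flows on a graph.

Theorem \ref{thm:main} has the following consequences.

\begin{cor}\label{cor:groups}
\leavevmode
\begin{enumerate}
\item The map $\Xi$ induces an injection $\widehat{PJ}_n\to\widehat{PB}_n$ of rational pro-unipotent completions.
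\item The kernel of the forgetful map $L_n\to L_{n-1}$ is a free Lie algebra. Hence $L_n$ is an iterated semidirect product of free Lie algebras.
\end{enumerate}
\end{cor}

\subsection*{Structure of the paper}
Section \ref{sec:notation} fixes notation, and section \ref{sec:graphs} introduces the graph complexes and graph algebras we need. Theorem \ref{thm:vanishing} is shown in section \ref{sec:vanishing}, and Theorem \ref{thm:main} is deduced from it in section \ref{sec:proof}. Neither proof relies on the results of \cite{EHKR} or \cite{KW}. Section \ref{sec:application} contains the application to cactus groups.

\section{Notation and basic definitions}\label{sec:notation}
All vector spaces and cohomology groups are over $\Q$ unless stated otherwise.

The Drinfeld--Kohno Lie algebra $\ft_n$ has generators $t_{ij}=t_{ji}$ for $1\leq i\neq j\leq n$ and relations
\[
 [t_{ij},t_{ik}+t_{jk}]=0,\qquad [t_{ij},t_{pq}]=0.
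\]
Here and below different letters stand for different indices. The Lie algebra $L_n$ has generators $\mu_{ijk}$, $1\leq i,j,k\leq n$, antisymmetric in the three indices, and relations
\begin{equation}\label{equ:relations}
 [\mu_{ijk},\mu_{pqi}+\mu_{pqj}+\mu_{pqk}]=0,\qquad [\mu_{ijk},\mu_{pqr}]=0.
\end{equation}
It is the rational form of the Lie algebra called $L_{n+1}$ in \cite{EHKR}. The element $[t_{ij},t_{jk}]$ is antisymmetric in $i,j,k$, and it commutes with $t_{pq}$ and with $t_{qi}+t_{qj}+t_{qk}$. Hence $\xi$ is well defined. We give $t_{ij}$ weight $1$ and $\mu_{ijk}$ weight $2$.

\begin{lemma}\label{lem:rank}
The relations \eqref{equ:relations} span a subspace of dimension at least $10\binom n6+9\binom n5$ in the exterior square of the space of generators.
\end{lemma}
\begin{proof}
Relations with different index sets involve different monomials. Six indices give $10$ independent relations of the second kind. Five indices give $10$ relations $R_{pq}$ of the first kind, one for each pair $\{p,q\}$. The monomial $\mu_{ijk}\wedge\mu_{pqk}$ occurs in $R_{pq}$ and $R_{ij}$ and in no other. So in a linear dependence the coefficient of $R_{pq}$ determines that of $R_{ij}$. The graph of disjoint pairs in a five-element set is connected, hence there is at most one dependence up to scale.
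\end{proof}

We use minimal models in the following standard form, which is a case of the homotopy transfer theorem \cite[chapter 10]{LoV}. Let $A$ be a dg algebra that is free as a graded commutative algebra. Suppose that it has a weight grading preserved by the differential, with generators of positive weight and finitely many in each weight. Let $V$ be its complex of indecomposables. Then $A$ is quasi-isomorphic to the free algebra $S(H(V))$ with a differential that has no linear part. The quadratic part of this differential is natural in $A$. If $H(V)$ is concentrated in degree $1$, then the graded dual $H^1(V)^*$ is a Lie algebra, natural in $A$, and $S(H(V))$ is its Chevalley--Eilenberg complex. Our sign convention is $(d\alpha)(x,y)=-\alpha([x,y])$.

We also need some elementary facts on the compactly supported cohomology of locally compact spaces.
\begin{itemize}
\item For $Z\subset Y$ closed there is an exact sequence $H_c^{j-1}(Z)\to H_c^j(Y\setminus Z)\to H_c^j(Y)\to H_c^j(Z)$. In particular, if $Y$ has a finite filtration by closed subsets and $H_c^j$ vanishes for all successive differences, then $H_c^j(Y)=0$.
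\item The cohomology of a quotient by a finite group consists of the invariants.
\item If $H_c=0$ for all fibers of a map, then $H_c=0$ for its source.
\item A non-zero closed convex cone that contains no line is homeomorphic to a closed half-space, and so has $H_c=0$.
\end{itemize}

\section{Graph complexes and graph algebras}\label{sec:graphs}
In all complexes below a graph comes with an ordering of its edges, and reordering multiplies it by the sign of the permutation. The differential is $d\Gamma=\sum_i(-1)^{i-1}\Gamma/e_i$, where $\Gamma/e_i$ is obtained by contracting the $i$-th edge. We will say in each case which terms are omitted.

\subsection{The odd oriented graph complex}\label{sec:hairy}
An \emph{odd graph} is a connected directed graph with $N\geq1$ numbered outgoing legs, in which every vertex has valence at least $3$ and an odd number of outgoing edges. Legs count in both conditions, but are otherwise not regarded as edges. Loops and directed cycles are allowed. Contracting an edge that is not a loop produces another odd graph. If $\Gamma$ has a directed cycle, then so does the contracted graph.

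The complex $\G_{g,N}$ is spanned by the odd graphs with first Betti number $g$ and $N$ legs that have no directed cycle. Contractions which create a directed cycle are omitted from the differential.

\begin{lemma}\label{lem:trees}
A tree with $N$ legs and at least trivalent vertices can be made into an odd graph if and only if $N$ is odd. In that case there is exactly one way, namely to direct each edge towards the side with an odd number of legs.
\end{lemma}
\begin{proof}
Consider either the whole tree or the part lying beyond a directed edge. If it has $k$ vertices and $l$ legs, then the out-degrees of its vertices add up to $k-1+l$. This must be congruent to $k$ modulo $2$, so $l$ is odd. Conversely, if $N$ is odd, then at each vertex an odd number of the branches carry an odd number of legs.
\end{proof}

Recall that the complex of undirected trees with $N\geq 3$ numbered legs and at least trivalent vertices has homology only in the top degree $e=N-3$. This is the Koszul property of the commutative operad \cite{GK}. By Lemma \ref{lem:trees} the same holds for $\G_{0,N}$.

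\subsection{The oriented graph algebra}\label{sec:algebra}
Next consider directed graphs with $n$ numbered external vertices and any number of unnumbered internal vertices. We require that
\begin{itemize}
\item there is no directed cycle,
\item no edge starts at an external vertex,
\item each internal vertex has valence at least $3$ and an odd number of outgoing edges.
\end{itemize}
Let $\Graphs(n)$ be the span of these graphs. A graph with $E$ edges and $V$ internal vertices has degree $E-2V$ and weight $E-V$. The weight is even, it is positive unless $E=0$, and there are finitely many graphs of each weight.

In the differential we omit contractions that violate one of the first two conditions. Such a violation persists under further contraction of edges that are not loops and do not join two external vertices, so $d^2=0$. Note that an edge ending at an external vertex is contracted only if it is the sole outgoing edge of its source.

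Gluing graphs along the external vertices makes $\Graphs(n)$ a dg commutative algebra. It is freely generated by the \emph{internally connected} graphs, those which stay connected when the external vertices are deleted. We write $\ICG(n)$ for its complex of indecomposables.

Up to the parity condition and dualization this is the oriented model of \cite[section 3]{Wor}. Models of this kind for the real moduli space are due to \cite{KW}. The next statement is the analog of \cite[Theorem 2]{Wor}. We include a proof, which uses Kontsevich's filtration by the number of paths, see \cite{MV}.

Call a graph a \emph{forest} if each vertex, internal or external, has at most one incoming edge. The forests span a subcomplex.

\begin{prop}\label{prop:forests}
The inclusion of the forests into $\Graphs(n)$ is a quasi-isomorphism.
\end{prop}
\begin{proof}
Call a vertex \emph{merging} if it has at least two incoming edges, and \emph{branching} if its number of outgoing edges is not one. Every vertex is at least one of the two. Call an edge $u\to v$ \emph{special} if $u$ is not branching and $v$ is not merging. To a graph we attach three numbers:
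\begin{itemize}
\item $\phi$, the number of merging vertices plus the number of branching vertices,
\item $\sigma$, the number of sources, that is, of internal vertices without incoming edges,
\item $\pi$, the number of directed paths from a source to an external vertex.
\end{itemize}
Contracting a special edge preserves all three. We claim that every other term of the differential lowers $(\phi,\sigma,-\pi)$ in the lexicographic order.

Suppose that the edge $u\to v$ is contracted to a vertex $w$. Each of $u,v$ contributes at least $1$ to $\phi$, and $w$ contributes at most $2$. So $\phi$ drops unless $u$ and $v$ contribute $1$ each and $w$ is both merging and branching. In that case one of $u,v$ is merging and the other is branching. If $u$ is the merging one, the edge is special. If $v$ is the merging one and $u$ is a source, then $\sigma$ drops. In the remaining case $\sigma$ is unchanged and all paths persist. Moreover there is a new path, which enters $w$ along another incoming edge of $v$ and leaves along another outgoing edge of $u$. This shows the claim.

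The differential of the associated graded complex therefore contracts special edges only. Special edges are pairwise disjoint, and contracting one of them produces a vertex that is both merging and branching. Conversely, any such vertex can be expanded into a special edge in exactly one way, by moving all its incoming edges to a new vertex. Neither operation affects the other special edges. So the associated graded complex is a direct sum over graphs $\Gamma$ without special edges. The summand of $\Gamma$ consists of the $\Aut(\Gamma)$-coinvariants of a tensor product of acyclic two-term complexes, one for each vertex that is both merging and branching.

If $\Gamma$ is not a forest, choose a merging vertex from which no other merging vertex can be reached. It is branching, because otherwise its outgoing edge would be special. Hence only the summands of forests have cohomology.
\end{proof}

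\begin{cor}\label{cor:lowdegree}
In positive weights $\Graphs(n)$ has no cohomology of degree $\leq0$. Its first cohomology lies in weight $2$. Its second cohomology lies in weight $4$ and has dimension $10\binom n6+9\binom n5$.
\end{cor}
\begin{proof}
Each internal vertex of a forest has at least three outgoing edges. So a forest of weight $2k$ has $V\leq k$, and its degree $2k-V$ is at least $k$. The forests of weight $2$ are the tripods, which have degree $1$. In weight $4$ and degree $2$ there are $10\binom n6$ pairs of disjoint tripods, which are closed, and $10$ trees with two vertices on each set of five external vertices. The differential sends each of these trees to plus or minus the corolla on the same five vertices. These corollas have degree $3$ and are the only other forests of weight $4$.
\end{proof}

\subsection{The undirected tree algebra}\label{sec:treealgebra}
Let $\Trees(n)$ be the subalgebra of Kontsevich's graph algebra \cite{K} generated by trees. Its generators are the edges $\omega_{ij}$ between two different external vertices, and the undirected trees with at least trivalent internal vertices whose legs are attached to external vertices. Degree and weight are defined as before. The differential contracts all edges except those joining two external vertices.

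Contracting a leg of a tree gives a product of at least two generators. So the differential on the indecomposables only contracts internal edges, and its cohomology is carried by the $\omega_{ij}$ and the trivalent trees, all of degree $1$. As explained in section \ref{sec:notation}, we obtain a Lie algebra $\fs_n$. This is the tree Lie algebra considered in \cite{SW}.

Let $\tau_{ijk}$ be the tripod attached to $i,j,k$, with its edges in this order. The $\omega_{ij}$ and $\tau_{ijk}$ are the only generators of weights $1$ and $2$, and
\[
 d\tau_{ijk}=-(\omega_{ij}\omega_{jk}+\omega_{jk}\omega_{ki}+\omega_{ki}\omega_{ij}).
\]
For the dual basis elements this says that $[\omega_{ij}^*,\omega_{jk}^*]=\tau_{ijk}^*$ and $[\omega_{ij}^*,\omega_{pq}^*]=0$. Hence there is a map of Lie algebras
\begin{equation}\label{equ:rho}
 \rho\colon\ft_n\to\fs_n,\qquad \rho(t_{ij})=\omega_{ij}^*,\qquad\text{with}\qquad \rho(\xi(\mu_{ijk}))=\tau_{ijk}^*.
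\end{equation}

Now define a map of algebras
\[
 p\colon\Trees(n)\to\Graphs(n)
\]
as follows. A tree with an odd number of legs is given the orientation of Lemma \ref{lem:trees}. Trees with an even number of legs and the $\omega_{ij}$ are sent to zero.

\begin{lemma}\label{lem:p}
The map $p$ commutes with the differentials.
\end{lemma}
\begin{proof}
This is clear for the contraction of internal edges. Consider a leg at a vertex $u$, and let the other branches at $u$ carry $l_1,\dots,l_r$ legs. Contracting the leg gives a product of generators with $l_1+1,\dots,l_r+1$ legs, where $\omega_{ij}$ counts as having two. This product survives under $p$ if and only if all $l_a$ are even. That happens if and only if the tree has an odd number of legs and the chosen leg is the only outgoing edge at $u$. These are exactly the legs that are contracted in $\Graphs(n)$, and the orientations agree by Lemma \ref{lem:trees}.
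\end{proof}

\section{The homology of the odd oriented graph complex, and the proof of Theorem \ref{thm:vanishing}}\label{sec:vanishing}
We fix $g,N\geq1$. All odd graphs in this section have first Betti number $g$ and $N$ legs.

\subsection{Moduli of metric graphs}
For an odd graph $\Gamma$ let $\sigma_\Gamma$ be the set of length functions $\ell\in\R_{\geq0}^{E(\Gamma)}$ whose zero set contains no cycle, directed or not. Let $X$ be the quotient of $\bigsqcup_\Gamma\sigma_\Gamma$ obtained by contracting edges of length zero and identifying isomorphic metric graphs. It is locally compact, and it is the union of the finitely many cells $\R_{>0}^{E(\Gamma)}/\Aut(\Gamma)$.

The graphs without directed cycles form an open subset $U\subset X$. Filtering by the number of edges identifies the cellular complex of $U$ with the dual of $\G_{g,N}$, as in \cite{CGP}. Thus
\[
 H_c^j(U)\cong H_j(\G_{g,N})^*.
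\]

\subsection{Graphs containing a fixed subgraph}
Let $\gamma$ be a directed graph without legs, with $m\geq1$ vertices, all of valence at least $2$. Let $b$ be its number of components and $h$ its first Betti number, so that $\gamma$ has $m+h-b$ edges. Let $X_\gamma$ be the moduli space of odd graphs $\Gamma$ together with an embedding $\gamma\subset\Gamma$ and lengths on the edges outside $\gamma$.

The cellular complex of $X_\gamma$ is dual to the complex $K$ spanned by the pairs $\gamma\subset\Gamma$ and graded by the number of edges outside $\gamma$. The differential of $K$ contracts those edges that are not loops and have at most one endpoint in $\gamma$. The following cancellation is modelled on the computation of the cohomology of Kontsevich's graph algebra in \cite{K,LV}.

\begin{lemma}\label{lem:subgraph}
Put $c=g-h+b-1$. Then $H_c^j(X_\gamma)=0$ unless $j=c$ and $c+N\leq m$.
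\end{lemma}
\begin{proof}
Number the vertices of $\gamma$ as $s_1,\dots,s_m$. Call a half-edge or leg at $s_i$ \emph{active} if it belongs neither to $\gamma$ nor to an edge joining $s_i$ to some $s_k$ with $k<i$. Call $s_i$ \emph{settled} if nothing is active at $s_i$, or if the only active item is a leg or a half-edge leading to another vertex of $\gamma$. Let $K_i\subset K$ be spanned by the graphs in which $s_1,\dots,s_i$ are settled. A settled vertex has no neighbor outside $\gamma$, so these are subcomplexes
\[
 K=K_0\supset K_1\supset\dots\supset K_m.
\]

We claim that $K_{i-1}/K_i$ is acyclic. As a vector space it is $P\oplus P'$. Here $P$ is spanned by the graphs with at least two active items at $s_i$, and $P'$ by those with exactly one, which leads to a vertex outside $\gamma$. Contractions never lower the number of active items, so $P$ is a subcomplex. The component $P'\to P$ of the differential contracts the active edge.

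This component is an isomorphism. Indeed, its inverse moves all active items at $s_i$ to a new vertex $u$ and joins $u$ to $s_i$. Both vertices are then at least trivalent. The parity condition allows exactly one direction for the new edge: it points to $u$ if an odd number of the moved items are outgoing, and to $s_i$ otherwise. The two operations preserve automorphism groups. This shows the claim.

Hence $K$ is quasi-isomorphic to $K_m$. A graph in $K_m$ has no vertices outside $\gamma$, since it is connected. By the Euler characteristic it has exactly $c$ edges outside $\gamma$. Each of these edges and each leg is active at one of the $s_i$, and each $s_i$ has at most one active item. So $K_m=0$ unless $c+N\leq m$.
\end{proof}

\subsection{Two families of cones}
Contracting an edge that is not a loop does not change $H_1(\Gamma;\R)$. So we may form the following two spaces over $X$.
\begin{itemize}
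\item The space $X'$ consists of metric odd graphs together with a flow $f\in H_1(\Gamma;\R)$ whose value $f_e$ on every directed edge $e$ is non-negative.
\item The space $X''$ consists of metric odd graphs together with a positive semidefinite quadratic form $q$ on $H^1(\Gamma;\R)$.
\end{itemize}
They are topologized as quotients of closed subsets of $\bigsqcup\sigma_\Gamma\times H_1(\Gamma;\R)$ and of $\bigsqcup\sigma_\Gamma\times S^2H_1(\Gamma;\R)$. In the first case the closed subset is given by the inequalities $\ell_ef_e\geq0$. Both spaces contain $X$ as the closed subset where $f=0$ or $q=0$.

The fibers of both spaces over $X$ are finite quotients of closed convex cones without lines. For $X'$ the cone is zero precisely over $U$. For $X''$ it is never zero, since $g\geq1$. Therefore
\begin{equation}\label{equ:cones}
 H_c(X')\cong H_c(U),\qquad H_c(X'')=0.
\end{equation}

\begin{lemma}\label{lem:psd}
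Let $W$ be a real vector space of dimension $h$ and let $v_1,\dots,v_r\in W$. Let $C$ be the set of positive semidefinite forms $q$ on $W$ with $q(v_a)>0$ for all $a$. Then $H_c^j(C)=0$ for $j<h$.
\end{lemma}
\begin{proof}
We use induction on $r$. If $r=0$, then either $h=0$ or $H_c(C)=0$. If $v_r=0$, then $C$ is empty. Otherwise let $C'\supset C$ be the set defined by $v_1,\dots,v_{r-1}$. The closed subset $C'\setminus C$ is the corresponding set for the space $W/\R v_r$, which has dimension $h-1$. Now use the exact sequence $H_c^{j-1}(C'\setminus C)\to H_c^j(C)\to H_c^j(C')$.
\end{proof}

\begin{prop}\label{prop:punctured}
We have $H_c^j(X'\setminus X)=H_c^j(X''\setminus X)=0$ for $j<2g-1+N$.
\end{prop}
\begin{proof}
Let $Y$ be either of the two spaces. The \emph{support} of a point of $Y$ is the subgraph $\gamma$ formed by the edges $e$ with $f_e\neq0$, respectively $q(e^*)\neq0$, and by their endpoints. Here $e^*\in H^1(\Gamma;\R)$ is the class dual to $e$. The support is not empty and has no univalent vertex. The flow $f$ is a flow on $\gamma$, and the form $q$ descends to $H^1(\gamma;\R)$.

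The number of edges of the support can only drop in a limit. Where it is constant, the number of vertices of the support can only drop. Where both are constant, the isomorphism type of the support is locally constant. Hence $Y$ has a finite filtration by closed subsets whose differences are disjoint unions of the strata $Y_\gamma$ of points with support isomorphic to $\gamma$. It suffices to treat each stratum.

We have
\[
 Y_\gamma\cong\bigl(\R_{>0}^{E(\gamma)}\times C_\gamma\times X_\gamma\bigr)/\Aut(\gamma),
\]
where $C_\gamma$ is the set of non-negative flows, respectively positive semidefinite forms, on $\gamma$ with full support. In the first case $C_\gamma$ is an open convex subset of $H_1(\gamma;\R)$. In the second case Lemma \ref{lem:psd} applies. In both cases $H_c^j(C_\gamma)=0$ for $j<h$.

By Lemma \ref{lem:subgraph} and the K\"unneth formula, $H_c^j(Y_\gamma)$ can be non-zero only if $m\geq c+N$ and $j\geq(m+h-b)+h+c$. Since $c+h=g+b-1$ and $b\geq1$, this forces
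\[
 j\geq 2(c+h)+N-b=2g+N+b-2\geq 2g-1+N.\qedhere
\]
\end{proof}

\subsection{The proof of Theorem \ref{thm:vanishing}}
\begin{proof}[Proof of Theorem \ref{thm:vanishing}]
Let $j<2g-2+N$. By \eqref{equ:cones} and Proposition \ref{prop:punctured},
\[
 H_c^j(X)\cong H_c^{j+1}(X''\setminus X)=0.
\]
So both outer terms of the exact sequence
\[
 H_c^j(X'\setminus X)\to H_c^j(X')\to H_c^j(X)
\]
vanish. By \eqref{equ:cones} the middle term is $H_c^j(U)\cong H_j(\G_{g,N})^*$.
\end{proof}

\section{The proof of Theorem \ref{thm:main}}\label{sec:proof}
We first show that the cohomology of $\ICG(n)$ comes from trees. The use of the loop order filtration follows \cite{SW}.

\begin{prop}\label{prop:ICG}
The cohomology of $\ICG(n)$ is concentrated in degree $1$. The map induced by $p$ from the first cohomology of the indecomposables of $\Trees(n)$ to $H^1(\ICG(n))$ is surjective.
\end{prop}
\begin{proof}
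Detaching the external vertices turns an internally connected graph into an odd graph, with legs labelled by $1,\dots,n$ and repetitions allowed. We filter $\ICG(n)$ by the first Betti number $g$ of this odd graph.

Contracting an internal edge preserves $g$. Contracting a leg removes a vertex with $r\geq2$ incoming edges. The result is either decomposable or has Betti number $g-r+1<g$. Hence the $g$-th graded piece is
\[
 \bigoplus_{N\geq1}\bigl(\G_{g,N}\otimes(\Q^n)^{\otimes N}\otimes\sgn_N\bigr)_{S_N}.
\]
A graph with $e$ internal edges has $e+1-g$ internal vertices, so its degree is
\[
 e+N-2(e+1-g)=2g-2+N-e.
\]
By Theorem \ref{thm:vanishing}, the pieces with $g\geq1$ have no cohomology in degrees $\geq1$. The piece with $g=0$ is a subcomplex $T$, and its cohomology lies in degree $1$ by section \ref{sec:hairy}.

The filtration is finite in each weight. It follows that $H^j(\ICG(n))=0$ for $j\geq2$, and that $H^1(T)\to H^1(\ICG(n))$ is surjective. By Lemma \ref{lem:trees}, the map $p$ identifies $T$ with the direct summand of the indecomposables of $\Trees(n)$ spanned by trees with an odd number of legs. This gives the second statement.

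It remains to exclude cohomology in degrees $\leq0$. Suppose that $x\neq0$ is such a class of minimal weight, and regard it as a generator of the minimal model of $\Graphs(n)$. Then $dx$ has degree at most $1$. It is also a sum of products of at least two generators of smaller weight, each of degree $1$. Hence $dx=0$. Since $x$ is indecomposable it is not exact, and this contradicts Corollary \ref{cor:lowdegree}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Proposition \ref{prop:ICG}, the minimal model of $\Graphs(n)$ is the Chevalley--Eilenberg complex of the weight graded Lie algebra $\fh_n=H^1(\ICG(n))^*$. Moreover $p$ induces an injective map of Lie algebras
\[
 p^*\colon\fh_n\hookrightarrow\fs_n.
\]

For a positively graded Lie algebra the first homology gives minimal generators, and the second homology gives minimal relations. By Corollary \ref{cor:lowdegree}, the Lie algebra $\fh_n$ is therefore generated by its weight $2$ part, subject to a space of quadratic relations of dimension $10\binom n6+9\binom n5$. The weight $2$ part has a basis dual to the tripods, and $p^*$ sends this basis to the elements $\tau^*_{ijk}$.

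By \eqref{equ:rho} the elements $\tau^*_{ijk}$ satisfy the relations \eqref{equ:relations}. Since $p^*$ is injective, we obtain a surjection $\iota\colon L_n\to\fh_n$ with
\[
 p^*\circ\iota=\rho\circ\xi.
\]
By Lemma \ref{lem:rank} the relations \eqref{equ:relations} span all quadratic relations of $\fh_n$, so $\iota$ is an isomorphism. Thus $\rho\circ\xi$ is injective, and so is $\xi$.
\end{proof}

\section{Application: Pure cactus groups}\label{sec:application}
Let $\gr PJ_n$ be the graded Lie algebra of the lower central series of $PJ_n$, tensored with $\Q$. The corresponding Lie algebra for $PB_n$ is $\ft_n$. We use the following two results of \cite[section 3]{EHKR}.
\begin{itemize}
\item There is a surjective map of graded Lie algebras $\psi\colon L_n\to\gr PJ_n$, which sends the generators to degree $1$.
\item The homomorphism $\Xi$ maps the $k$-th term of the lower central series of $PJ_n$ to the $2k$-th term of that of $\widehat{PB}_n$. The induced map $\gr\Xi\colon\gr PJ_n\to\ft_n$ satisfies $\gr\Xi\circ\psi=\xi$, up to rescaling the generators by a non-zero constant.
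\end{itemize}

\begin{proof}[Proof of Corollary \ref{cor:groups}]
By Theorem \ref{thm:main} the composition $\gr\Xi\circ\psi$ is injective. Since $\psi$ is surjective, $\gr\Xi$ is injective. A non-trivial element of $\widehat{PJ}_n$ has a non-zero leading term in some degree $k$. Its image in $\widehat{PB}_n$ then has a non-zero term in degree $2k$. This shows the first statement.

The forgetful maps $L_n\to L_{n-1}$ and $\ft_n\to\ft_{n-1}$ send all generators involving the index $n$ to zero. They are split by the obvious inclusions and commute with $\xi$. So the kernel of the first embeds into the kernel of the second, which is the free Lie algebra on $t_{1n},\dots,t_{n-1,n}$. A subalgebra of a free Lie algebra is free by the Shirshov--Witt theorem.
\end{proof}

\begin{rem}
The argument also shows that $\psi$ is an isomorphism, which recovers a result of \cite{KW}.
\end{rem}

\begin{rem}
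By Corollary \ref{cor:groups}, the kernel of $\Xi$ on the discrete group $PJ_n$ is the intersection of its rational lower central series. Hence $\Xi$ is injective on $PJ_n$ if and only if this group is residually torsion-free nilpotent. We do not decide that question here. Mostovoy \cite{Mo} has shown that $PJ_n$ is residually nilpotent, and that it has a residually torsion-free nilpotent subgroup of finite index.
\end{rem}

\end{document}
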